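\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dL}{\ensuremath{\mathsf{dL}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\bv}{\mathrm{bv}}
\newcommand{\dom}{\,\&\,}
\newcommand{\hole}{{\boldsymbol{\cdot}}}
\newcommand{\fhole}{\text{\textunderscore}}
\newcommand{\true}{\mathit{true}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\xs}{\bar{x}}
\newcommand{\zs}{\bar{z}}

\begin{document}
\title{A Short Completeness Proof for the Uniform Substitution\\ Calculus of Differential Dynamic Logic}
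\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short proof of Platzer's theorem that the uniform substitution calculus for \emph{differential dynamic logic} (\dL) is sound and complete relative to every differentially expressive logic.
An ordinary structural induction shows that every formula without program constants and quantifier symbols is \emph{provably equivalent} to a formula of the base logic.
It uses no normal forms, no special well-founded order, no separate argument for diamonds, and no renaming of bound variables, and all its substitutions pass a syntactic clash test.
For the calculus exactly as originally defined, whose clash test uses semantically free variables, one further substitution settles all remaining formulas.
A self-contained proof of soundness is included.
\end{abstract}

\section{Introduction}

\emph{Differential dynamic logic} (\dL) \cite{Platzer08,Platzer12} extends first-order real arithmetic with modalities for programs that contain differential equations.
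Platzer \cite{Platzer17} axiomatized it by finitely many formulas, which are instantiated by Church's rule of \emph{uniform substitution} \cite{Church56}.
His main theorem says that this calculus is sound, and that it is complete relative to any base logic $L$ that expresses the formulas of \dL{} and does so provably for differential equations.

The completeness proof in \cite{Platzer17} refines the one for differential game logic \cite{Platzer15}.
It puts a valid formula into conjunctive normal form, pushes negations inward, and isolates an implication whose conclusion starts with a box, a diamond, or one of the two quantifiers.
Each such implication is derived from other valid formulas.
These may be longer, so the induction runs over a lexicographic order that compares programs first and places $L$ at the bottom.
Assignments need bound renaming and a second assignment axiom, and a further induction shows that the required axiom instances exist.
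Later completeness proofs for related calculi invoke or adapt this argument \cite{Platzer18,Platzer19,ButtePlatzer25}.

The purpose of this article is to remove that machinery by proving a different statement.
Call a formula \emph{reducible} if it is provably equivalent to a formula of $L$.
A valid reducible formula is provable.
Unlike validity, reducibility can be established one subformula at a time, and it is preserved by negation.
So connectives, quantifiers and diamonds need no work, and it remains to show that each $[\alpha]$ preserves reducibility.
Only assignments and loops need an argument, and one first-order abbreviation supplies the substitutions for both.

Several ingredients are known.
Using an expressible weakest precondition as a loop invariant belongs to the tradition of Cook \cite{Cook78} and Harel, Meyer and Pratt \cite{HMP77}.
Stating an extremal fixpoint property for a fresh predicate symbol and then substituting the loop formula for it is Platzer's idea \cite{Platzer15}.
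Here these two ideas become the two directions of one equivalence.
Abou El Wafa and Platzer \cite{AP22,AP25} derive relative completeness theorems from provably correct translations, working through the first-order $\mu$-calculus.
The proof below shares that viewpoint but stays inside \dL.
Expressing substitution by quantifiers and equality goes back to Tarski \cite{Tarski65}.
The soundness proof condenses those of \cite{Platzer17,Platzer19}; a version of that result has been mechanized \cite{Bohrer17}.

The theorem can be read in two ways, and both are proved.
Provers detect clashes of substitutions \emph{syntactically}.
The structural induction establishes completeness of that calculus for all formulas without program constants and quantifier symbols, which are the formulas that the original proof treats.
The definition in \cite{Platzer17}, however, detects clashes \emph{semantically}.
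For that calculus, a three-line argument proves every valid formula of the entire language.
It shows that the semantic side condition is as hard as validity itself, so the structural induction is the informative part of the result.

Section~\ref{sec:dL} recalls the logic, Section~\ref{sec:usubst} uniform substitutions, and Section~\ref{sec:axioms} the axioms.
Section~\ref{sec:complete} contains the entire completeness proof.
The proofs concerning soundness are in Appendix~\ref{app:proofs}.
No result of \cite{Platzer17} is assumed.

\section{Differential-Form Differential Dynamic Logic}\label{sec:dL}

This section fixes notation for the logic of \cite{Platzer17}.

\subsection{Syntax}

The set $\V$ of variables contains infinitely many unprimed variables and, with each $x$, its \emph{differential symbol} $x'$.
There are function symbols $f,g,h$, predicate symbols $p,q,r$, program constants $a,b$, and quantifier symbols, written $P,Q$ in arity 0 and $C$ in arity 1.
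Numerals have their usual meaning.

\begin{definition}[Expressions]
Terms, formulas and hybrid programs are given by
\begin{align*}
\theta,\eta &::= x \mid f(\theta_1,\dots,\theta_k) \mid \theta+\eta \mid \theta\cdot\eta \mid (\theta)'\\
\phi,\psi &::= \theta\geq\eta \mid p(\theta_1,\dots,\theta_k) \mid P \mid C(\phi) \mid \lnot\phi \mid \phi\land\psi \mid \forall x\,\phi \mid [\alpha]\phi \mid \dia{\alpha}\phi\\
\alpha,\beta &::= a \mid x:=\theta \mid {?\psi} \mid x'=\theta\dom\psi \mid \alpha\cup\beta \mid \alpha;\beta \mid \alpha^*
\end{align*}
An expression is \emph{plain} if it contains no program constants and no quantifier symbols.
\end{definition}

Plain formulas may contain function and predicate symbols, differentials, and modalities inside tests and evolution domains.
The other connectives and comparisons are abbreviations, and $\exists x$ is $\lnot\forall x\lnot$.
A differential equation may be a system.
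Its variables $x$ are unprimed and its right-hand side contains no primes.
The evolution domain $\psi$ is omitted when it is $\true$.

\subsection{Dynamic Semantics}

A \emph{state} is a map $\nu:\V\to\R$.
An \emph{interpretation} $I$ assigns a smooth real function to $f$, a relation on the reals to $p$, a set of states to $P$, a map on sets of states to $C$, and a binary relation on states to $a$.

\begin{definition}[Values]
The value $I\nu\sem{e}$ is a real number if $e$ is a term, a truth value if $e$ is a formula, and a set of final states if $e$ is a program.
Write $I\sem{\phi}$ for the set of states where $\phi$ is true, and $I\sem{\alpha}$ for the relation between initial and final states.
First-order constructs have their usual meaning over $\R$, and:
\begin{enumerate}
\item $I\nu\sem{(\theta)'}=\sum_{x}\nu(x')\,\partial I\nu\sem{\theta}/\partial x$.
\item $I\sem{P}=I(P)$, $I\sem{C(\phi)}=I(C)(I\sem{\phi})$, and $I\sem{a}=I(a)$.
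\item $[\alpha]\phi$ is true at $\nu$ if $\phi$ is true in all states of $I\nu\sem{\alpha}$, and $\dia{\alpha}\phi$ if it is true in some.
\item $x:=\theta$ sets $x$ to the value of $\theta$. The test $?\psi$ keeps the state if $\psi$ is true and has no final state otherwise. The operators $\cup$, $;$, ${}^*$ are union, composition and reflexive transitive closure.
\item $x'=\theta\dom\psi$ leads from $\nu$ to $\gamma(T)$ for every curve of states $\gamma$ on $[0,T]$, $T\geq0$, such that $\gamma(0)$ differs from $\nu$ at most in $x'$, only $x$ and $x'$ vary along $\gamma$, the formula $x'=\theta\land\psi$ holds throughout, and, if $T>0$, the value of $x'$ is the time derivative of the value of $x$.
\end{enumerate}
A formula is \emph{valid in $I$} if it is true in all states, and \emph{valid} if it is valid in every $I$.
\end{definition}

\subsection{Static Semantics}

A variable is \emph{written} in $e$ if it appears in $e$.
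Here a differential equation for $x$ contains both $x$ and $x'$, and $(\theta)'$ contains $x'$ whenever $\theta$ contains $x$.
Only finitely many variables are written in any expression.

\begin{definition}[Free and bound variables]\label{def:static}
\emph{Semantically}, $\FV(e)$ is the set of variables $x$ such that changing $x$ alone changes the value of the term or formula $e$ in some interpretation and state.
The set $\BV(\alpha)$ consists of the variables changed by some run of $\alpha$ in some interpretation.

\emph{Syntactically}, $\fv(e)$ is the set of variables $x$ that occur in $e$ outside all subformulas $\forall x\,\phi$, where a program constant or quantifier symbol counts as an occurrence of every variable.
The set $\bv(\alpha)$ is $\V$ for $a$, $\{x\}$ for $x:=\theta$, $\emptyset$ for tests, $\{x,x'\}$ for $x'=\theta\dom\psi$, and the union over the components for $\cup$, $;$, ${}^*$.
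\end{definition}

The sets $\FV$, $\BV$ and $\bv$ are those of \cite{Platzer17}.
The syntactic free variables computed there form a subset of $\fv$.
Using $\fv$ therefore permits fewer substitutions and only makes completeness harder.

\begin{lemma}[Coincidence]\label{lem:coincidence}
States that agree on $\FV(e)$ give the term or formula $e$ the same value.
Moreover, $\FV(e)\subseteq\fv(e)$ and $\BV(\alpha)\subseteq\bv(\alpha)$.
\end{lemma}

\section{Uniform Substitutions}\label{sec:usubst}

A \emph{uniform substitution} $\sigma$ specifies replacements for finitely many symbols: terms $\sigma f(\hole)$, formulas $\sigma p(\hole)$, $\sigma P$, $\sigma C(\fhole)$, and programs $\sigma a$.
The placeholder $\hole$ is a list of reserved function symbols of arity 0, one for each argument, and $\fhole$ is a reserved quantifier symbol of arity 0.
The result $\sigma(e)$ is formed homomorphically.
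Arguments of replaced symbols are inserted by another uniform substitution:
\[
\sigma(p(\bar\theta)) \equiv \{\hole\mapsto\sigma(\bar\theta)\}\big(\sigma p(\hole)\big),
\]
and likewise for $f$ and $C$.
Let $\FV(\sigma)$ collect the free variables of the replacements of \emph{function and predicate symbols} only.
Let $\sigma|_e$ be the restriction of $\sigma$ to the symbols of $e$.

\begin{definition}[Admissibility]\label{def:admissible}
An application of $\sigma$ is \emph{semantically admissible} if $\FV(\sigma|_e)\cap U=\emptyset$ at each of the following operators that it meets, and the same holds for the substitutions that insert arguments.
\[
\begin{array}{l|l|l}
\text{operator} & \text{operand } e & \text{variables } U\\\hline
(\theta)',\quad C(\phi) & \theta,\quad \phi & \V\\
\forall x\,\phi & \phi & \{x\}\\
x'=\theta\dom\psi & \theta\text{ and }\psi & \{x,x'\}\\
{[\alpha]\phi},\quad \dia{\alpha}\phi,\quad \alpha;\beta,\quad \alpha^* & \phi,\quad\phi,\quad\beta,\quad\alpha & \BV(\sigma(\alpha))
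\end{array}
\]
Otherwise it \emph{clashes}.
\emph{Syntactic admissibility} uses $\fv,\bv$ in place of $\FV,\BV$.
\end{definition}

Semantic admissibility is the definition of \cite[Section~3]{Platzer17}.
Syntactic admissibility implies it by Lemma~\ref{lem:coincidence}.
Rule US infers $\sigma(\phi)$ from $\phi$ if $\sigma$ is admissible.
Rule USR applies an admissible $\sigma$ without free variables to the premises and conclusion of a \emph{locally sound} inference, that is, one that preserves validity in each interpretation.
Both rules are justified by the following lemma.

\begin{lemma}[Uniform substitution]\label{lem:usubst}
For all $\sigma,I,\nu$ there is an interpretation $J$ such that $I\omega\sem{\sigma(e)}=J\omega\sem{e}$ whenever $\sigma$ is admissible for $e$ and the state $\omega$ agrees with $\nu$ on $\FV(\sigma|_e)$.
\end{lemma}

\section{Differential Dynamic Logic Axioms}\label{sec:axioms}

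The \dL{} calculus consists of US, USR, propositional tautologies, real arithmetic, and the axioms and rules in Figs.~\ref{fig:dL} and~\ref{fig:ode}, up to the names of variables.
The variable of an assignment or quantifier may be a differential symbol.
The conventions are those that \cite[Section~5.5]{Platzer17} adopts for completeness.
A predicate of all variables is a quantifier symbol $P$ of arity 0, and MP, $\forall$, $\forall$i, $\forall{\to}$ are available for such symbols.\footnote{For $\forall$i, all that is needed below is $\forall x\,\phi\to\phi$ for plain $\phi$. This is part of the first-order reasoning assumed at the start of the original completeness proof.}

\begin{figure}[tb]
\[
\begin{array}{ll@{\qquad}ll}
\dia{\cdot} & \dia{a}P\lra\lnot[a]\lnot P & \text{K} & [a](P\to Q)\to([a]P\to[a]Q)\\
{[:=]} & [x:=f]p(x)\lra p(f) & \text{I} & [a^*](P\to[a]P)\to(P\to[a^*]P)\\
{[?]} & [?q]p\lra(q\to p) & \text{V} & p\to[a]p\\
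{[\cup]} & [a\cup b]P\lra[a]P\land[b]P & \forall\text{i} & (\forall x\,p(x))\to p(f),\qquad(\forall x\,P)\to P\\
{[;]} & [a;b]P\lra[a][b]P & \forall{\to} & \forall x\,(P\to Q)\to(\forall x\,P\to\forall x\,Q)\\
{[{}^*]} & [a^*]P\lra P\land[a][a^*]P & \text{V}_\forall & p\to\forall x\,p
\end{array}
\]
\[
\text{G}\ \frac{P}{[a]P}\qquad
\forall\ \frac{P}{\forall x\,P}\qquad
\text{MP}\ \frac{P\to Q\quad P}{Q}
\]
\[
\text{CQ}\ \frac{f(\xs)=g(\xs)}{p(f(\xs))\lra p(g(\xs))}\qquad
\text{CE}\ \frac{P\lra Q}{C(P)\lra C(Q)}
\]
\caption{Axioms and rules for programs and quantifiers}\label{fig:dL}
\end{figure}

\begin{figure}[tb]
\[
\begin{array}{ll}
\text{DW} & [\delta]q(x)\\
\text{DC} & [\delta]r(x)\to\big([\delta]p(x)\lra[x'=f(x)\dom q(x)\land r(x)]p(x)\big)\\
\text{DE} & [\delta]p(x,x')\lra[\delta][x':=f(x)]p(x,x')\\
\text{DI} & \big(q(x)\to[\delta](g(x))'\sim'(h(x))'\big)\to\big([\delta]\,g(x)\sim h(x)\lra[?q(x)]\,g(x)\sim h(x)\big)\\
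\text{DG} & [\delta]p(x)\lra\exists y\,[x'=f(x),y'=g(x)y+h(x)\dom q(x)]p(x)\\
\text{DS} & [x'=f\dom q(x)]p(x)\lra\forall t{\geq}0\,\big((\forall\,0{\leq}s{\leq}t\ q(x+fs))\to[x:=x+ft]p(x)\big)\\
c',\ x' & (f)'=0,\qquad (x)'=x'\\
+' & (f(\xs)+g(\xs))'=(f(\xs))'+(g(\xs))'\\
\cdot' & (f(\xs)\cdot g(\xs))'=(f(\xs))'\cdot g(\xs)+f(\xs)\cdot(g(\xs))'\\
\circ' & [y:=g(x)][y':=1]\big((f(g(x)))'=(f(y))'\cdot(g(x))'\big)
\end{array}
\]
\caption{Axioms for differential equations and differentials, with $\delta$ short for $x'=f(x)\dom q(x)$. In DI, $\sim'$ is $\geq$ if $\sim$ is $\geq$ or $>$, and is $=$ if $\sim$ is $=$ or $\neq$.}\label{fig:ode}
\end{figure}

\paragraph{Evolution Domains.}
The completeness proof of \cite{Platzer17} regards a differential equation with an evolution domain as an abbreviation for an equivalent without one, and so does this article.
An explicit definition is the ``there and back again'' equivalence of \cite{Platzer12}, adapted to differential symbols:
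\begin{equation}\label{eq:domain}
[x'=\theta\dom\chi]\psi\ \lra\ [t:=0][x'=\theta,t'=1]\Big([x'=-\theta,t'=-1]\big(t\geq0\to[x':=\theta]\chi\big)\to\psi\Big).
\end{equation}
Here $\chi,\psi$ are plain and $t,t'$ are not written on the left.
For a system, $[x':=\theta]$ is a sequence of assignment modalities.

\begin{theorem}[Soundness]\label{thm:sound}
With either notion of admissibility, every formula provable from valid formulas is valid.
\end{theorem}

\section{Completeness}\label{sec:complete}

A \emph{base logic} is a set $L$ of formulas that contains the atoms $\theta\geq\eta$ and $p(\bar\theta)$ and is closed under $\lnot,\land,\forall$.
Its valid members are the \emph{$L$ tautologies}.
Write $\vdash\phi$ if $\phi$ is provable from them in the \dL{} calculus.

\begin{definition}[Differentially expressive]\label{def:expressive}
A base logic $L$ is \emph{differentially expressive} if every plain formula $\phi$ has an equivalent $\phi^\flat\in L$, and every formula $\dia{x'=\theta}F$ with $F\in L$ is provably equivalent to a formula of $L$.
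\end{definition}

This asks no more than \cite{Platzer17}, where the first-order formulas also belong to the base logic.
Fix such an $L$.
In Sections~\ref{sec:abstraction} and~\ref{sec:reduction}, all substitutions are syntactically admissible, and all formulas under discussion are plain, including those of $L$.\footnote{This loses nothing. If $L$ has other formulas, keep those that are equivalent to plain ones, and in them replace program constants by $?\true$ and quantifier symbols by $\true$. This substitution never clashes, and it preserves their meaning by soundness of US. Rule US carries the tautologies and the provable equivalences of Def.~\ref{def:expressive} over to the resulting plain base logic. Use that logic for $L$ and leave $\vdash$ unchanged.}

\subsection{Abstraction}\label{sec:abstraction}

A substitution that replaces only $a,b,P,Q$ has no free variables by definition, so it never clashes.
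Hence every instance of an axiom or rule built from these symbols is available.
The same holds for $[?]$ and for propositional tautologies, which bind nothing.
In particular, $\forall$i gives $\vdash\phi\to\exists x\,\phi$.
Also, $[\alpha]$, $\forall x$ and $\exists x$ are \emph{monotone}: they may be applied to both sides of a provable implication, and thus of a provable equivalence.
This follows from G and K, from $\forall$ and $\forall{\to}$, and by contraposition, respectively.

Substituting a formula $\phi$ for $p(\xs)$ takes more care.
A variable that $\phi$ both reads and writes cannot simply be replaced by a placeholder.
Equations can pass the arguments instead.
For a list $\xs$ of distinct variables and an equally long list $\zs$ of fresh variables, let
\[
(\lambda\xs.\phi)(\bar\theta)\ \equiv\ \exists\zs\,\big(\zs=\bar\theta\land\exists\xs\,(\zs=\xs\land\phi)\big)
\qquad\text{and}\qquad
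\phi^\dagger\ \equiv\ (\lambda\xs.\phi)(\xs).
\]
Within one argument, $\xs$ and $\zs$ stay fixed.
The substitution $\{p(\hole)\mapsto(\lambda\xs.\phi)(\hole)\}$ turns $p(\xs)$ into $\phi^\dagger$, and its free variables are $\fv(\phi)\setminus\xs$.
Its placeholders lie only in the scope of $\exists\zs$, so inserting arguments that do not contain $\zs$ never clashes.

\begin{lemma}[Abstraction]\label{lem:abstraction}
(a) $\phi^\dagger\lra\phi$ is valid.
(b) $\vdash\phi\to\phi^\dagger$.
(c) If $\vdash\phi\to\psi$, then $\vdash\phi^\dagger\to\psi^\dagger$.
\end{lemma}
\begin{proof}
(a) The equations force the quantified $\xs$ to have their original values, and $\phi$ does not depend on $\zs$.

(b) Let $\chi\equiv(\zs=\xs\land\phi)$.
Substituting $\phi$ for $q$ in the $L$ tautology $q\to\exists\zs\,(\zs=\xs\land q)$ is admissible, as $\zs$ is fresh, and gives $\vdash\phi\to\exists\zs\,\chi$.
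From $\vdash\chi\to(\zs=\xs\land\exists\xs\,\chi)$, monotonicity gives $\vdash(\exists\zs\,\chi)\to\phi^\dagger$.

(c) This is monotonicity of $\exists$ and $\land$.
\end{proof}

\subsection{Reduction to the Base Logic}\label{sec:reduction}

\begin{definition}[Reducible]
A formula $\phi$ is \emph{reducible} if $\vdash\phi\lra F$ for some $F\in L$.
A program $\alpha$ is \emph{reducible} if $[\alpha]\psi$ is reducible for every reducible $\psi$.
\end{definition}

The reducible formulas include $L$ and are closed under provable equivalence.
By propositional reasoning and monotonicity they are closed under $\lnot,\land,\forall$, and hence under abstraction.
\emph{A valid reducible formula is provable}, because the corresponding $F$ is valid by soundness and so is an $L$ tautology.

\begin{lemma}[Loops]\label{lem:loop}
If $\alpha$ is reducible, then so is $\alpha^*$.
\end{lemma}
\begin{proof}
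Let $\psi$ be reducible and $\phi\equiv[\alpha^*]\psi$.
It suffices to prove both directions of $\phi^\flat\lra\phi$.

The formulas $\phi^\flat\to[\alpha]\phi^\flat$ and $\phi^\flat\to\psi$ are valid and reducible, so they are provable.
The first gives $\vdash\phi^\flat\to[\alpha^*]\phi^\flat$ by G and I.
The second then gives $\vdash\phi^\flat\to\phi$ by monotonicity.

For the converse, let $\xs$ list the variables written in $\phi$, and let $p$ be a predicate symbol that occurs in neither $\phi$ nor $\phi^\flat$.
Consider
\begin{equation}\label{eq:greatest}
\forall\xs\,\Big(p(\xs)\to\big(\psi\land[\alpha]p(\xs)\big)^\dagger\Big)\ \to\ \big(p(\xs)\to\phi^\flat\big).
\end{equation}
This formula is valid.
Indeed, $\alpha$ changes only variables in $\xs$.
So, by Lemma~\ref{lem:abstraction}(a), the antecedent makes $p(\xs)\to\psi\land[\alpha]p(\xs)$ true in every state reachable by $\alpha^*$.
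If $p(\xs)$ holds initially, then $p(\xs)$ and $\psi$ hold after every number of iterations, so $\phi^\flat$ holds initially.

Formula \eqref{eq:greatest} is also reducible, because $\alpha$ and $\psi$ are.
Hence it is provable.
The substitution $\{p(\hole)\mapsto(\lambda\xs.\phi)(\hole)\}$ has no free variables, so US yields
\[
\vdash\ \forall\xs\,\Big(\phi^\dagger\to\big(\psi\land[\alpha]\phi^\dagger\big)^\dagger\Big)\ \to\ \big(\phi^\dagger\to\phi^\flat\big).
\]
Axiom $[{}^*]$, Lemma~\ref{lem:abstraction}(b) and monotonicity give $\vdash\phi\to\psi\land[\alpha]\phi^\dagger$.
Lemma~\ref{lem:abstraction}(c) and rule $\forall$ turn this into the displayed antecedent.
Thus $\vdash\phi^\dagger\to\phi^\flat$, and $\vdash\phi\to\phi^\flat$ follows by Lemma~\ref{lem:abstraction}(b).
\end{proof}

\begin{lemma}[Reduction]\label{lem:reduction}
All plain formulas and programs are reducible.
\end{lemma}
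\begin{proof}
Use simultaneous structural induction.
Atoms are in $L$, and $\lnot,\land,\forall$ preserve reducibility.
A formula $[\alpha]\psi$ is reducible because $\alpha$ and $\psi$ are, and $\dia{\alpha}\psi$ is provably equivalent to $\lnot[\alpha]\lnot\psi$.
For programs, let $\psi$ be any reducible formula, say $\vdash\psi\lra F$ with $F\in L$.
\begin{enumerate}
\item\label{case:ode} \emph{Differential equations without domain.}
Axiom $\dia{\cdot}$ and monotonicity give $\vdash[x'=\theta]\psi\lra\lnot\dia{x'=\theta}\lnot F$.
The right side is reducible by Def.~\ref{def:expressive}.

\item\label{case:assign} \emph{Assignments $x:=\theta$.}
Abstract over the single variable $x$, with $z$ fresh also for $\theta$.
The formula $\psi\lra\psi^\dagger$ is valid and reducible, so it is provable.
The substitution $\{f\mapsto\theta,\ p(\hole)\mapsto(\lambda x.\psi)(\hole)\}$ is admissible for $[:=]$, since $x$ is not free in the replacement of $p$.
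It gives $\vdash[x:=\theta]\psi^\dagger\lra(\lambda x.\psi)(\theta)$.
By monotonicity, $[x:=\theta]\psi$ is provably equivalent to the reducible formula $(\lambda x.\psi)(\theta)$.

\item \emph{Differential equations with domain $\chi$.}
The formula $\chi$ is reducible by induction hypothesis.
So the right side of \eqref{eq:domain} is reducible by cases~\ref{case:ode} and~\ref{case:assign}, which used no induction hypothesis.

\item \emph{Tests, choices and compositions.}
By $[?]$, $[\cup]$ and $[;]$, the formulas $[?\chi]\psi$, $[\alpha\cup\beta]\psi$ and $[\alpha;\beta]\psi$ are provably equivalent to $\chi\to\psi$, $[\alpha]\psi\land[\beta]\psi$ and $[\alpha][\beta]\psi$.
These are reducible by the induction hypotheses for $\chi,\alpha,\beta$.

\item \emph{Loops.} Apply Lemma~\ref{lem:loop}.\qedhere
\end{enumerate}
\end{proof}

\subsection{Relative Completeness}

\begin{theorem}[Relative completeness]\label{thm:complete}
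The \dL{} calculus is sound, and it is complete relative to every differentially expressive logic $L$:
\begin{enumerate}
\item\label{part:plain} Every valid plain formula is provable from $L$ tautologies, even if substitutions are required to be syntactically admissible.
\item\label{part:all} With semantic admissibility, as defined in \cite{Platzer17}, every valid \dL{} formula is provable from $L$ tautologies.
\end{enumerate}
\end{theorem}
\begin{proof}
Soundness is Theorem~\ref{thm:sound}.
A valid plain formula is reducible by Lemma~\ref{lem:reduction} and hence provable, which is part~\ref{part:plain}.

For part~\ref{part:all}, let $\phi$ be any valid formula.
The first-order formula
\[
\forall x\,\big(p\lra(q\lor x=0)\big)\ \to\ q
\]
is an $L$ tautology: the instance $x=0$ of its antecedent gives $p$, and the instance $x=1$ then gives $q$.
Both $\phi$ and $\chi\equiv(\phi\lor x=0)$ are valid, so $\FV(\phi)=\FV(\chi)=\emptyset$.
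Thus $\{p\mapsto\chi,\ q\mapsto\phi\}$ is semantically admissible, and US gives $\vdash\forall x\,(\chi\lra\chi)\to\phi$.
Rule $\forall$ proves the antecedent from a propositional tautology.
\end{proof}

Part~\ref{part:all} is the statement of \cite{Platzer17} read literally.
Its derivation is of no use to a prover, since checking the side condition requires knowing that $\phi$ is valid.
Part~\ref{part:plain} does not rely on this feature, and it covers the formulas that the original proof covers.
That proof has no case for program constants or quantifier symbols, and it chooses variables that are fresh for a postcondition, which is impossible when they occur.

\begin{remark}[Plainness is needed in part~\ref{part:plain}]\label{rem:sharp}
There is a differentially expressive $L$, containing an equivalent of every \dL{} formula, from whose tautologies the valid formula $P\to[x:=x]P$ cannot be proved in the above calculus with syntactic admissibility.
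This fact is not used elsewhere and is proved at the end of the appendix.
\end{remark}

\section{Conclusions}

Relative completeness of the uniform substitution calculus follows from one closure property: modalities preserve provable equivalence to the base logic.
Because this property quantifies over all reducible postconditions, the loop case may use formulas of any size while the induction remains structural.
Expressiveness is used once for each loop, and the hypothesis on differential equations only for differential equations.
Passing arguments through equations provides the two substitutions that are not immediate, without renaming anything inside a program.

\appendix
\section{Proofs}\label{app:proofs}

Besides the chain rule and the mean-value theorem, two classical facts are used \cite{Walter98}.
An initial value problem with a smooth right-hand side has at most one solution on a given interval.
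A linear differential equation whose coefficients are continuous on $[0,T]$ has a solution on all of $[0,T]$ for every initial value.

\begin{proof}[Proof of Lemma~\ref{lem:coincidence}]
By induction on $\alpha$, its runs change only variables in $\bv(\alpha)$.
Now let $x\notin\fv(e)$.
Then setting $x$ to a value $d$ in the initial state leaves the value of a term or formula $e$ unchanged, and merely sets $x$ to $d$ in each final state of a program $e$.
This follows by simultaneous induction on $e$.
It is immediate for $\forall x\,\phi$.
The cases $a$, $P$, $C(\phi)$ do not arise.
Every other operator neither reads nor writes $x$ itself, and the induction hypothesis applies to its operands.
Thus $\FV(e)\subseteq\fv(e)$.

Let $\nu,\omega$ agree on $\FV(e)$, and let $W$ be the cofinite set of variables not written in $e$.
By definition, finitely many variables outside $\FV(e)$ can be changed without affecting the value of $e$.
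So assume that $\nu,\omega$ differ only on $W$, and that they differ at $w\in W$.
Then $w\notin\FV(e)$.
Any permutation $\pi$ of $\R^W$ acts on states.
Let $\pi I$ result from $I$ by transporting the meanings of program constants and quantifier symbols along $\pi$.
No other construct in $e$ reads or writes $W$, so induction gives $(\pi I)(\pi\mu)\sem{e}=I\mu\sem{e}$ for all states $\mu$.
Choose $\pi$ such that $\pi\nu$ and $\pi\omega$ differ only at $w$.
They give $e$ the same value in $\pi I$, so $\nu$ and $\omega$ do in $I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:usubst}]
Write $I^d$ and $I^R$ for $I$ with the placeholder $\hole$ interpreted as $d$, or $\fhole$ as $R$.
Let $J$ be the adjoint interpretation of \cite{Platzer17}.
It agrees with $I$ on symbols that $\sigma$ does not replace, and otherwise
\begin{gather*}
J(f)(d)=I^d\nu\sem{\sigma f(\hole)},\qquad J(p)(d)=I^d\nu\sem{\sigma p(\hole)},\\
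J(P)=I\sem{\sigma P},\qquad J(C)(R)=I^R\sem{\sigma C(\fhole)},\qquad J(a)=I\sem{\sigma a}.
\end{gather*}
The function $J(f)$ is smooth because values of terms are.
As in \cite{Platzer19}, $J$ stays fixed while $\omega$ varies.

Run the following induction on $e$ twice.
The first run is for substitutions that replace only symbols without arguments, so that no arguments are inserted.
Taking $\nu=\omega$, it shows that inserting arguments admissibly into an expression has the same effect at $\omega$ as evaluating it in $I^d$ or $I^R$, where $d$ is the value of the arguments at $\omega$ and $R$ is the truth set of the argument.
The second run is for arbitrary $\sigma$ and uses this fact.
\begin{enumerate}
\item For variables, $P$ and $a$, the claim holds by definition.
\item For a replaced $f$, let $d=I\omega\sem{\sigma(\bar\theta)}$, which equals $J\omega\sem{\bar\theta}$ by induction hypothesis. Then
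\[
I\omega\sem{\sigma(f(\bar\theta))}=I^d\omega\sem{\sigma f(\hole)}=I^d\nu\sem{\sigma f(\hole)}=J\omega\sem{f(\bar\theta)},
\]
where the middle step is Lemma~\ref{lem:coincidence}. Predicate symbols are treated in the same way.
\item For $C(\phi)$, admissibility gives $\FV(\sigma|_\phi)=\emptyset$.
The induction hypothesis thus applies in all states, so $I\sem{\sigma(\phi)}$ and $J\sem{\phi}$ are the same set $R$.
Both sides of the claim say that $\omega\in J(C)(R)$.
\item Every other operator has the same meaning in $I$ and $J$, and $\sigma$ commutes with it.
It evaluates an operand $e_0$ either at $\omega$, or at states that differ from $\omega$ only on the set $U$ listed for $e_0$ in Def.~\ref{def:admissible}.
For $\alpha^*$ this follows by induction on the number of iterations.
By admissibility, these states still agree with $\nu$ on $\FV(\sigma|_{e_0})$, so the induction hypothesis applies in each of them.\qedhere
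\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
If $\phi$ is valid, then Lemma~\ref{lem:usubst} with $\omega=\nu$ makes $\sigma(\phi)$ true for all $I,\nu$.
So US is sound.
If $\FV(\sigma)=\emptyset$, a single $J$ serves all states, so $\sigma(\phi)$ is valid in $I$ exactly when $\phi$ is valid in $J$.
So USR preserves local soundness.

The rules G, $\forall$, MP evidently preserve truth in all states of an interpretation.
So do CQ and CE, which apply the same function to equal arguments.
Axioms $[{}^*]$ and I are the unfolding and induction properties of reflexive transitive closure.
Axioms V and V$_\forall$ hold since the value of $p$ does not depend on the state.
The other axioms of Fig.~\ref{fig:dL} are immediate from the semantic clause of their operator.
The remaining cases are as follows.
\begin{description}
\item[DW, DE] Every final state of $\delta$ satisfies $q(x)$ and $x'=f(x)$. In such a state, $x':=f(x)$ changes nothing.
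\item[DC] Initial segments of solutions are solutions. So $[\delta]r(x)$ makes $r(x)$ true along every solution of $\delta$ from the current state, and both programs have the same final states.
\item[DI] If $q(x)$ is false initially, both sides of the equivalence are true. Otherwise, the solution of duration 0 gives the direction from left to right. For the converse, duration 0 leaves $x$ unchanged. Along a solution of positive duration, the chain rule shows that $(g(x))'-(h(x))'$ is the time derivative of $g(x)-h(x)$. By the antecedent and the mean-value theorem, this difference is nondecreasing if $\sim'$ is $\geq$, and constant if $\sim'$ is $=$. Either way, $g(x)\sim h(x)$ is preserved.
\item[DG] Along a solution of $\delta$ on $[0,T]$, the equation for $y$ is linear with continuous coefficients, so the solution extends for every initial $y$. Conversely, a solution of the larger system gives one of $\delta$ by keeping $y,y'$ fixed. Both programs therefore reach the same values of $x$.
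\item[DS] The solution of $x'=f$ has the value $x+fs$ at time $s$, and $p(x),q(x)$ depend only on $x$.
\item[Differentials] Axioms $c'$, $x'$, $+'$, $\cdot'$ follow by applying the rules for partial derivatives to each summand of the value of a differential. In $\circ'$, the assignments give $(f(y))'$ the value of the derivative of $I(f)$ at $g(x)$, so the equation is the chain rule.
\item[Equivalence \eqref{eq:domain}] After a forward run of duration $T$, the clock $t$ has value $T$. By uniqueness, the backward system retraces this run, and its states with $t\geq0$ correspond exactly to the times in $[0,T]$. The assignment $x':=\theta$ restores the forward value of $x'$. Since $\chi,\psi$ do not depend on $t,t'$, the inner box says that $\chi$ held throughout the forward run, and the right side demands $\psi$ after exactly those runs.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:sharp}]
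Let $L$ consist of the formulas in which program constants occur only in the form $x:=x;a$, and quantifier symbols only in the forms $[x:=x]P$ and $[x:=x]C(\phi)$.
Inserting these guards preserves meaning, and $L$ is closed under $\lnot,\land,\forall$ and $\dia{y'=\theta}$.
So $L$ is differentially expressive and expresses every formula.

Consider a modified semantics whose states carry an extra bit.
Terms and atoms ignore the bit.
Quantifiers, assignments and differential equations also choose a new bit arbitrarily, and evolution domains must hold for both of its values.
Program constants and quantifier symbols are interpreted over the extended states.

Plain formulas keep their meaning, and the other axioms and the rules remain sound for the same reasons as before.
If $\fv(e)\neq\V$, then every program constant and quantifier symbol of the term or formula $e$ lies under a quantifier, so $e$ ignores the bit.
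Hence a syntactically admissible substitution puts no bit-dependent replacement of a function or predicate symbol under an operator with $U\neq\emptyset$.
Programs with $\bv=\emptyset$ keep the bit.
Thus the proof of Lemma~\ref{lem:usubst} applies, with the bit counted as free in the replacements that have $\fv=\V$, and US and USR remain sound.

Each modified interpretation $\tilde I$ induces an ordinary one $I$.
Let $I(a)$ be $\tilde I(a)$ with the bits forgotten.
Let $I(P)$ and $I(C)(R)$ contain the states both of whose extensions lie in $\tilde I(P)$ and $\tilde I(C)(R\times\{0,1\})$, respectively.
By induction on guarded formulas and programs, a formula of $L$ is true at an extended state in $\tilde I$ exactly when it is true at the underlying state in $I$.
So all $L$ tautologies, and all formulas provable from them, are valid in the modified semantics.
But $P\to[x:=x]P$ fails there when $P$ says that the bit is 1.
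\end{proof}

\begin{thebibliography}{99}
\bibitem{AP22} N.~Abou El Wafa and A.~Platzer. First-order game logic and modal $\mu$-calculus. arXiv:2201.10012, 2022.
\bibitem{AP25} N.~Abou El Wafa and A.~Platzer. Differential equations as fixpoints and games. arXiv:2504.03495, 2025.
\bibitem{Bohrer17} R.~Bohrer, V.~Rahli, I.~Vukotic, M.~V\"olp, and A.~Platzer. Formally verified differential dynamic logic. In \emph{CPP}, 2017.
\bibitem{ButtePlatzer25} J.~Butte and A.~Platzer. Semi-competitive differential game logic. arXiv:2505.14688, 2025.
\bibitem{Church56} A.~Church. \emph{Introduction to Mathematical Logic}. Princeton University Press, 1956.
\bibitem{Cook78} S.~A. Cook. Soundness and completeness of an axiom system for program verification. \emph{SIAM J. Comput.}, 7:70--90, 1978.
\bibitem{HMP77} D.~Harel, A.~R. Meyer, and V.~R. Pratt. Computability and completeness in logics of programs. In \emph{STOC}, 1977.
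\bibitem{Platzer08} A.~Platzer. Differential dynamic logic for hybrid systems. \emph{J. Autom. Reasoning}, 41:143--189, 2008.
\bibitem{Platzer12} A.~Platzer. The complete proof theory of hybrid systems. In \emph{LICS}, 2012.
\bibitem{Platzer15} A.~Platzer. Differential game logic. \emph{ACM Trans. Comput. Log.}, 17(1), 2015. arXiv:1408.1980.
\bibitem{Platzer17} A.~Platzer. A complete uniform substitution calculus for differential dynamic logic. \emph{J. Autom. Reasoning}, 59:219--265, 2017. Cited in the version arXiv:1601.06183.
\bibitem{Platzer18} A.~Platzer. Uniform substitution for differential game logic. In \emph{IJCAR}, 2018. arXiv:1804.05880.
\bibitem{Platzer19} A.~Platzer. Uniform substitution at one fell swoop. In \emph{CADE}, 2019. arXiv:1902.07230.
\bibitem{Tarski65} A.~Tarski. A simplified formalization of predicate logic with identity. \emph{Arch. Math. Logik Grundlagenforsch.}, 7:61--79, 1965.
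\bibitem{Walter98} W.~Walter. \emph{Ordinary Differential Equations}. Springer, 1998.
\end{thebibliography}
\end{document}
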